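\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\widetilde}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\nr}[1]{\| #1\|}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}

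\begin{document}

\title[Inverse scattering for NLD up to gauge]{The scattering operator determines the nonlinearity of the one-dimensional Dirac equation up to gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
\[
i(u_t+u_x)+v=\n_1(u,v),\qquad i(v_t-v_x)+u=\n_2(u,v),
\]
where $\n=(\n_1,\n_2)$ is smooth and vanishes to fifth order at the origin. Sasaki recovered the Taylor coefficients of $\n$ from the scattering operator under three additional structural hypotheses. We solve the uniqueness problem with no additional hypothesis, and for the function $\n$ rather than its Taylor series. Two nonlinearities have the same small data scattering operator if and only if, near the origin, they are related by a change of unknowns $(u,v)\mapsto(\Phi(u),\Psi(v))$. An analogous classification holds for large data, on every connected open set of scattering data containing zero. Each equivalence class has an explicit normal form, and we reconstruct its Taylor coefficients of every order with an error linear in the amplitude of the input.
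\end{abstract}

\section{Introduction}

This paper concerns the recovery of the nonlinearity $\n=(\n_1,\n_2)$ in
\begin{equation}\label{NLD}
\begin{cases}
i(u_t+u_x)+v=\n_1(u,v),\\
i(v_t-v_x)+u=\n_2(u,v),
\end{cases}
\qquad (t,x)\in\R^2,
\end{equation}
from the scattering operator. All nonlinearities are assumed to satisfy
\begin{enumerate}[(H1)]
\item $\n\in C^\infty(\C^2;\C^2)$ and $\n(z)=O(|z|^5)$ as $z\to0$.
\end{enumerate}
This is equivalent to Hypothesis (H1) of \cite{S}.

We identify $\C^2$ with $\R^4$. Derivatives, linear maps and transposes are taken over $\R$, and $a\cdot b$ is the Euclidean inner product. Subscripts $1,2$ refer to the two complex components of a vector, or to the $2\times2$ blocks of a real $4\times4$ matrix. Put
\[
\partial_\pm=\partial_t\pm\partial_x,\quad \D=\diag(\partial_+,\partial_-),\quad Jz=(iz_2,iz_1),\quad \F(z)=Jz-i\n(z).
\]
Then $J^T=-J$, and \eqref{NLD} reads $\D\uu=\F(\uu)$ for $\uu=(u,v)$. Objects attached to a second nonlinearity $\ti\n$ carry a tilde.

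\subsection{Direct scattering}
Let $U(t)$ be the unitary group of the free equation $\D w=Jw$. We write $L^pY=L^p(\R_t;Y)$ and $\bra t=(1+t^2)^{1/2}$, and we set
\[
X=H^1(\R;\C^2),\qquad Z=C_b(\R;X)\cap L^4L^\infty,
\]
\[
(Uf)(t)=U(t)f,\qquad (\Gamma G)(t)=-i\int_{-\infty}^tU(t-s)G(s)\,ds .
\]
The \emph{incoming} and \emph{outgoing data} of a function $w$ are the limits $w_\mp=\lim_{t\to\mp\infty}U(-t)w(t)$. Let $\Dom S$ be the set of all $f\in X$ for which
\begin{equation}\label{ieq}
\uu=Uf+\Gamma\n(\uu)
\end{equation}
has a solution in $Z$.

\begin{prop}\label{prop:S}
The set $\Dom S$ is open in $X$ and contains $0$. For $f\in\Dom S$ the solution $\uu_f\in Z$ of \eqref{ieq} is unique, and it has outgoing data
\begin{equation}\label{Sop}
S(f)=f-i\int_\R U(-t)\n(\uu_f(t))\,dt\in X .
\end{equation}
The maps $f\mapsto\uu_f\in Z$ and $f\mapsto S(f)\in X$ are smooth, and $\nr{\uu_f-Uf}_Z\lesssim\nr f_X^5$ for small $f$.
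\end{prop}

This is standard, and we recall the proof in Section~\ref{sec:pre}. On a small ball, $S$ is the scattering operator studied in \cite{S}.

\subsection{Inverse scattering}
The recovery of an analytic nonlinearity from scattering data goes back to Morawetz and Strauss \cite{MS}; see also \cite{CG}. Analyticity was removed by Killip, Murphy and Vi\c san \cite{KMV} for the two-dimensional Schr\"odinger equation with nonlinearity $h(|u|^2)u$. S\'a Barreto, Uhlmann and Wang \cite{SUW} treated critical semilinear wave equations. For the Dirac equation in three dimensions, Yi \cite{Y} recovered a smooth nonlinearity from the solution map on a bounded time interval, given its first two derivatives at zero. He uses wave interactions near the initial surface, where the solution is known. The scattering problem has no such surface.

The closest result is that of Sasaki \cite{S} for \eqref{NLD}. He reconstructs the Taylor coefficients of $\n$ at the origin under three further hypotheses. Certain pairs of coefficients must agree (H3), a certain family of coefficients of odd order must vanish (H4), and all coefficients of even order must vanish (H5). The coefficients of order $N$ are obtained with an error $O(\lambda^{1/(N+6)})$, where $\lambda$ is the step of a difference quotient of $S$.

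This leaves two questions. What does $S$ determine without (H3)--(H5)? Does it determine more than a Taylor series? In one dimension small data in $X$ have small amplitude, so the Born approximation does not separate nonlinearities whose difference vanishes to infinite order.

There is an obstruction to uniqueness. By a \emph{gauge transformation} we mean a map $\Theta(z)=(\Phi(z_1),\Psi(z_2))$, where $\Phi$ and $\Psi$ are smooth diffeomorphisms of $\C$ and $\Theta(z)=z+O(|z|^5)$ as $z\to0$. We define the nonlinearity $\ti\n=\Theta_*\n$ by
\begin{equation}\label{gauge}
\ti\F(\Theta(z))=\Theta'(z)\F(z).
\end{equation}
We call $\n$ and $\ti\n$ \emph{gauge equivalent near $0$} if $\ti\n=\Theta_*\n$ near $0$ for some $\Theta$. We call $\n$ \emph{normalized} if
\begin{equation}\label{normal}
\n_1(0,\zeta)=\n_2(\zeta,0)=0
\end{equation}
for all small $\zeta\in\C$.

\begin{prop}\label{prop:gauge}
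\begin{enumerate}[\rm(1)]
\item $\Theta_*\n$ satisfies {\rm(H1)}. It has the same scattering operator as $\n$, with the same domain.
\item $\Theta_*\n$ is normalized if and only if, for small $\zeta$,
\[
\Phi(\zeta)=\zeta-\n_2(\zeta,0),\qquad \Psi(\zeta)=\zeta-\n_1(0,\zeta).
\]
\end{enumerate}
Consequently every $\n$ is gauge equivalent near $0$ to a normalized nonlinearity $\n^\sharp$, whose germ at $0$ is unique.
\end{prop}

Part (1) is a classical instance of the invariance of the $S$-matrix under changes of field variables, known in physics as the equivalence theorem \cite{KOS}. Our main result is its converse for \eqref{NLD}.

\subsection{Main results}
We begin with Taylor coefficients. Let $\mP_N$ be the real vector space of homogeneous polynomial maps $\C^2\to\C^2$ of degree $N$ in $z,\bar z$, and let $\mP_N^\sharp$ be the subspace of normalized ones. Let $\n_{[N]}\in\mP_N$ denote the term of degree $N$ in the Taylor series of $\n$. For $f,g\in X$ and small $\lambda>0$, put
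\[
c_{n,\lambda}[f,g]=\frac1{n!\,\lambda^n}\sum_{k=0}^n(-1)^{n-k}\binom nk\int_\R S(k\lambda f)\cdot g\,dx .
\]

\begin{theorem}\label{thm:1}
There are pairs $f_{n,l},g_{n,l}\in C_c^\infty(\R;\C^2)$, where $n\ge5$ and $1\le l\le\dim\mP_n^\sharp$, and polynomial maps $\Pi_N$ with values in $\mP_N^\sharp$, all independent of $\n$, with the following property. If $\n$ satisfies {\rm(H1)} and $N\ge5$, then
\[
\Pi_N\Big(\big(c_{n,\lambda}[f_{n,l},g_{n,l}]\big)_{n\le N,\;l}\Big)=\n^\sharp_{[N]}+O(\lambda)\qquad\text{as }\lambda\to+0 .
\]
\end{theorem}

The pairs are selected by linear algebra, whereas the input data in \cite{S} are explicit. The same proof recovers the coefficients of $\n$ itself under (H3)--(H5), again with error $O(\lambda)$; see Remark~\ref{rem:H}.

The second theorem is the principal result.

\begin{theorem}\label{thm:2}
Let $\n$ and $\ti\n$ satisfy {\rm(H1)}. The following are equivalent.
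\begin{enumerate}[\rm(1)]
\item $S=\ti S$ on a neighborhood of $0$ in $X$.
\item $\n$ and $\ti\n$ are gauge equivalent near $0$.
\item $\n^\sharp=\ti\n^\sharp$ on a neighborhood of $0$ in $\C^2$.
\end{enumerate}
\end{theorem}

The third theorem removes the smallness of the data. It shows that $S$ determines the nonlinearity, up to a local gauge, near every value taken by the observed solutions.

\begin{theorem}\label{thm:3}
Let $\n$ and $\ti\n$ satisfy {\rm(H1)}, and let $\mO$ be a connected open subset of $\Dom S\cap\Dom\ti S$ containing $0$. Then $S=\ti S$ on $\mO$ if and only if the following holds.
\begin{enumerate}
\item[\rm(L)] For each $f\in\mO$ and $p\in\R^2$ there is a local diffeomorphism $\Theta(z)=(\Phi(z_1),\Psi(z_2))$, defined near $\uu_f(p)$, such that $\ti\uu_g(p)=\Theta(\uu_g(p))$ for all $g$ near $f$.
\end{enumerate}
In this case \eqref{gauge} holds near $\uu_f(p)$.
\end{theorem}

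\begin{cor}\label{cor:3}
In the setting of Theorem~\ref{thm:3}, let $S=\ti S$ on $\mO$, and let $\n$ and $\ti\n$ satisfy \eqref{normal} for all $\zeta\in\C$. Let $r>0$, and suppose that each $g\in X$ with $\int(|g_j|^2+|g_j'|^2)\,dx<r^2$ for $j=1,2$ equals $\uu_f(0)$ for some $f\in\mO$. Then $\n=\ti\n$ on the polydisc $\{|z_1|,|z_2|<r/\sqrt2\}$.
\end{cor}

\begin{rem}
\begin{enumerate}[(1)]
\item The gauge cannot be removed, even under (H3)--(H5). Choose $\Theta$ so that $\Theta(z)-z$ vanishes to infinite order at $0$, but not identically near $0$. Then $\Theta_*0$ satisfies (H3)--(H5), is nonzero on every neighborhood of $0$, and has $S=\mathrm{id}$.
\item The generalized Gross--Neveu and Thirring nonlinearities discussed in \cite{S} are normalized. For these $\n^\sharp=\n$.
\item Theorems~\ref{thm:2} and~\ref{thm:3} are uniqueness theorems. We do not obtain a reconstruction formula beyond the Taylor series.
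\end{enumerate}
\end{rem}

\subsection{Strategy}
We linearize $S$ twice at a nonzero solution and test the result with waves concentrated on light rays. Higher order linearization with singular waves is due to Kurylev, Lassas and Uhlmann \cite{KLU}. Linearization at nonzero solutions is used to go beyond Taylor series in \cite{SUW,JNS,Y}. In particular, Johansson, Nurminen and Salo \cite{JNS} determine an elliptic nonlinearity up to a gauge in this way, and transport along light rays for the Dirac equation appears in \cite{Y}.

Our argument does not solve an inverse problem for the linearized equation. We remove the diagonal part of each of the two linearized equations by transport along light rays, and we call $E$ the difference of the remaining potentials. The key estimate says that, if $S=\ti S$, the derivative of $E$ with respect to the incoming data is bounded by $E$ itself. Since $E=0$ at the zero solution, this suggests a Gronwall argument in the space of data.

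The estimate loses powers of $t$, so the Gronwall argument does not close directly. We recover the loss from the decay of solutions. At a late time a solution takes only small values, and each of these is the value at the origin of a smaller solution. This bounds $E$ at late times by $E$ for smaller data, and proves Theorem~\ref{thm:2}. Once that theorem is known, $E$ has compact support in time also for large data, and Gronwall's inequality gives Theorem~\ref{thm:3}.

Section~\ref{sec:pre} contains the direct theory and two linear lemmas. Theorem~\ref{thm:1} is proved in Section~\ref{sec:1}, and the key estimate in Section~\ref{sec:key}. Sections~\ref{sec:2} and~\ref{sec:3} contain the proofs of Theorems~\ref{thm:2} and~\ref{thm:3}.

\section{Preliminaries}\label{sec:pre}

Let $\Delta_\lambda$, $\lambda=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections. The decay estimate for the Klein--Gordon equation (see, e.g., \cite{B}) gives $\nr{U(t)\Delta_\lambda f}_\infty\lesssim\lambda^{3/2}\bra t^{-1/2}\nr f_1$. Summation in $\lambda$ and the $TT^*$ argument yield
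\begin{equation}\label{St}
\nr{U(t)f}_\infty\lesssim\bra t^{-1/2}\nr f_{W^{2,1}},\quad \nr{Uf}_Z\lesssim\nr f_X,\quad \nr{\Gamma G}_Z\lesssim\nr G_{L^1X}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
By (H1), each term of $\n^{(k)}(\uu)[w^1,\dots,w^k]$ and of its $x$-derivative is bounded by a product of at least five factors, at most one of which is differentiated. We place four factors in $L^4L^\infty$, one in $L^\infty L^2$, and the rest in $L^\infty L^\infty$. This shows that $\uu\mapsto\n(\uu)$ is smooth from $Z$ to $L^1X$ and is $O(\nr\uu_Z^5)$ near $0$. Likewise, for any interval $I$ and $\nr\uu_Z\le K$,
\begin{equation}\label{mult}
\nr{\n'(\uu)w}_{L^1(I;X)}\lesssim_K\nr\uu_{L^4(I;L^\infty)}^3\nr w_{Z(I)} ,
\end{equation}
where $Z(I)$ is the restriction of $Z$ to $I$. Split $\R$ into $O_K(1)$ intervals on which the first factor on the right is small. It follows that $1-\Gamma\n'(\uu)$ is invertible on $Z$. The same argument for a difference of two solutions gives uniqueness. The implicit function theorem gives the remaining assertions.
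\end{proof}

We record two consequences. First, $\nr{\uu_f(t)}_\infty\to0$ as $t\to\pm\infty$, because free solutions with data in $X$ have this property. Second, let $V=\F'(\uu_f)$. By \eqref{mult} and its transposed version, each of the equations
\begin{equation}\label{lin}
\D w=Vw,\qquad \D y=-V^Ty
\end{equation}
has a unique solution in $Z$ with prescribed data in $X$ at $-\infty$, at $+\infty$, or at a finite time. Its norm in $Z$ is $\lesssim_K$ the norm of the data. In particular, $f\mapsto\uu_f(0)$ is a diffeomorphism of $\Dom S$ onto an open subset of $X$.

\begin{proof}[Proof of Proposition~\ref{prop:gauge}]
We have $\Theta'(z)\F(z)-J\Theta(z)=O(|z|^5)$, so $\Theta_*\n$ satisfies (H1). Since $\Theta'$ is block diagonal, $\D\Theta(\uu)=\Theta'(\uu)\D\uu$. Thus $\Theta(\uu_f)\in Z$ solves the transformed equation. Moreover
\[
\nr{\Theta(\uu_f(t))-\uu_f(t)}_X\lesssim_f\nr{\uu_f(t)}_\infty^4\to0\qquad(t\to\pm\infty),
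\]
so the incoming and outgoing data are unchanged. Applying this also to $\Theta^{-1}$ proves (1).

The second component of \eqref{gauge} at $z=(\zeta,0)$ reads
\begin{equation}\label{axis}
\Phi(\zeta)-\ti\n_2(\Phi(\zeta),0)=\zeta-\n_2(\zeta,0),
\end{equation}
and there is a symmetric identity for $\Psi$. This proves (2). A germ $\Phi(\zeta)=\zeta+O(|\zeta|^5)$ extends to a diffeomorphism of $\C$, by cutting off $\Phi-\mathrm{id}$ outside a small disc. So $\n^\sharp$ exists. Its germ is unique by (2), since gauge transformations form a group.
\end{proof}

\begin{lem}\label{lem:decay}
Fix $\varphi\in C_c^\infty(\R;\R)$ with $\varphi(0)=1$. For small $z\in\C^2$ there is $f(z)\in\Dom S$, smooth in $z$ and with $f(0)=0$, such that $\uu=\uu_{f(z)}$ satisfies $\uu(0,x)=\varphi(x)z$ and
\[
\nr{f(z)}_{H^2}+\nr{\nabla_{t,x}\uu}_{L^\infty L^\infty}+\sup_t\bra t^{1/2}\nr{\uu(t)}_\infty\lesssim|z| .
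\]
\end{lem}

\begin{proof}
The existence and smoothness of $f(z)$ follow from the last remark on \eqref{lin}, and $\nr\uu_Z\lesssim|z|$. By (H1) and the inequality $\nr{\partial_x\uu}_4^2\lesssim\nr\uu_\infty\nr\uu_{H^2}$,
\[
\nr{\n(\uu)}_{H^2}\lesssim\nr\uu_\infty^4\nr\uu_{H^2},\qquad \nr{\n(\uu)}_{W^{2,1}}\lesssim\nr\uu_\infty^3\nr\uu_{H^2}^2 .
\]
The first bound and Gronwall's inequality give $\nr\uu_{L^\infty H^2}+\nr{f(z)}_{H^2}\lesssim|z|$, which also controls $\nabla_{t,x}\uu$. By the second bound and \eqref{St}, the quantity $a(T)=\sup_{|t|\le T}\bra t^{1/2}\nr{\uu(t)}_\infty$ satisfies $a(T)\lesssim|z|+|z|^2a(T)^3$. A continuity argument finishes the proof.
\end{proof}

We turn to linear systems. A continuous real $4\times4$ matrix field $V$ on $\R^2$ is \emph{admissible} if
\[
\nr V_{L^\infty L^\infty}+\nr{V-J}_{L^1L^\infty}\le K<\infty .
\]
Constants below may depend on $K$. The field $\F'(\uu)$ is admissible for $\uu\in Z$. The flow of $\D w=Vw$ is uniformly bounded on $L^2$, and its solutions have incoming and outgoing data in $L^2$.

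Write $V=V^d+V^o$ for the splitting into block diagonal and off-diagonal parts. Define the \emph{frame} $R=\diag(R_1,R_2)$ and the \emph{reduced potential} $W$ by
\[
\D R=V^dR,\qquad R\to I\ \ (t\to-\infty),\qquad W=R^{-1}V^oR .
\]
Here $\D R=\diag(\partial_+R_1,\partial_-R_2)$. Since $V^d\in L^1L^\infty$, the fields $R$ and $R^{-1}$ are bounded and continuous. The matrix $W$ is off-diagonal. If $w$ and $y$ solve \eqref{lin}, then their \emph{reductions} $\omega=R^{-1}w$ and $\theta=R^Ty$ solve
\[
\D\omega=W\omega,\qquad \D\theta=-W^T\theta .
\]
The field $-V^T$ is admissible, with frame $(R^T)^{-1}$ and reduced potential $-W^T$. Hence everything proved for $w$ applies to $y$. The reflection $(u,v)(t,x)\mapsto(v,u)(t,-x)$ exchanges the \emph{right lines} $\{x-t=\mathrm{const}\}$ with the \emph{left lines} $\{x+t=\mathrm{const}\}$, so we state results only for the former.

For an interval $I$, put
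\[
[g]_I=\sup_x\int_I\big(|g_1(t,x+t)|+|g_2(t,x-t)|\big)\,dt .
\]

\begin{lem}\label{lem:sup}
Let $w\in C(\R;L^2)$ be a continuous solution of $\D w=Vw+g$ or of $\D w=Ww+g$, where $g\in L^1_{\rm loc}L^2$ is continuous.
\begin{enumerate}[\rm(1)]
\item If $w(t_0)=0$, then $|w(t,x)|\lesssim\bra{t-t_0}^2[g]_I$, where $I$ is the interval between $t_0$ and $t$.
\item If $\nr{w(t)}_2\to0$ as $t\to-\infty$, then
\[
|w(t,x)|\lesssim\sum_{n\in\mathbb Z,\ n\le t}\bra{t-n}^2[g]_{[n,n+1]} .
\]
For $(t,x)$ in a half-plane $H=\{x-t\ge\xi\}$, one may omit every $n$ such that $g=0$ on $H\cap([n,n+1]\times\R)$.
\item If $\nr{w(t)}_2\to0$ as $t\to\pm\infty$ and $[g]_{[n,n+1]}\le A\bra n^{-\nu}$ with $\nu>3$, then $|w(t,x)|\lesssim_\nu A\bra t^{3-\nu}$. If the hypotheses hold only for $|t|\ge T$, the conclusion holds there.
\end{enumerate}
\end{lem}

\begin{proof}
After conjugation by $R$, it suffices to treat $V$.

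(1) Let $t>t_0$ and $L=t-t_0$. Solve $\D w^0=g$ with $w^0(t_0)=0$, so that $|w^0|\lesssim[g]_I$. The function $k=w-w^0$ satisfies
\[
\partial_t|k|^2+\partial_x(|k_1|^2-|k_2|^2)=2\big((V-J)k+Vw^0\big)\cdot k .
\]
Integrate over the backward light cone of $(t,x)$, from time $t_0$ to an intermediate time, and apply Gronwall's inequality. The flux terms give
\[
\nr{k_2}_{L^2(\ell)}+\nr{k_1}_{L^2(\ell')}\lesssim L^{3/2}[g]_I ,
\]
where $\ell$ and $\ell'$ are the sides of the cone lying on a right line and on a left line, respectively. Now integrate $\partial_+k_1=V_{11}k_1+V_{12}k_2+(Vw^0)_1$ along $\ell$. Since $V_{11}\in L^1L^\infty$, we obtain $|k_1(t,x)|\lesssim(L^2+L)[g]_I$. The component $k_2$ and the case $t<t_0$ are symmetric.

(2) Let $w^n$ be the solution with source $g\mathbf 1_{[n,n+1]}(t)$ that vanishes for $t\le n$. By Duhamel's formula, $w(t)=\sum_nw^n(t)$ in $L^2$. The proof of (1) applies to each $w^n$. The last assertion holds because $H$ contains the backward light cone of each of its points.

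(3) Use (2) for $t\le0$, and its time reversal for $t\ge0$.
\end{proof}

Fix a real $\phi\in C_c^\infty(\R)$ with $\nr\phi_2=1$, and put $\phi_\eps=\eps^{-1/2}\phi(\cdot/\eps)$. For a right line $\ell=\{x=t+\xi\}$, let $R_1(\ell)=\lim_{t\to+\infty}R_1(t,t+\xi)$.

\begin{lem}\label{lem:conc}
Let $a=(a_1,0)$, and let $w^\eps$ solve $\D w=Vw$ with incoming data $\phi_\eps(\cdot-\xi)a$. Let $\omega^\eps$ be its reduction. Then, in $L^2$ as $\eps\to0$,
\[
\omega^\eps(t)=\phi_\eps(\cdot-t-\xi)a+o(1)\quad\text{for each }t,\qquad
w^\eps_+=\phi_\eps(\cdot-\xi)(R_1(\ell)a_1,0)+o(1).
\]
\end{lem}

\begin{proof}
The function $\omega^0=\phi_\eps(x-t-\xi)a$ satisfies $\D\omega^0=0$. Since $W$ is off-diagonal, $[W\omega^0]_\R\lesssim\nr{\phi_\eps}_1\lesssim\eps^{1/2}$. By Lemma~\ref{lem:sup}(1) and finite speed of propagation, the solution of $\D\omega=W\omega$ that equals $\omega^0$ at a fixed time is $\omega^0+O(\eps^{1/2})$ in $L^2$ at any other fixed time. This applies in particular to the free equation. Next,
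\[
\nr{w^\eps(\pm T)-U(\pm T)w^\eps_\pm}_2+\nr{R(-T)-I}_\infty\to0\qquad(T\to\infty),
\]
uniformly in $\eps$. Apply the first statement to the free flow between times $0$ and $\pm T$, and to the reduced flow starting at time $-T$. Let $\eps\to0$, using the continuity of $R$, and then let $T\to\infty$.
\end{proof}

Let $\omega^\eps,\omega'^\eps$ be two such families, with vectors $a,a'$ and possibly different potentials. If $G\in L^1L^\infty$ is a continuous field of bilinear forms, then dominated convergence in $t$ gives
\begin{equation}\label{conc}
\iint G[\omega^\eps,\omega'^\eps]\,dx\,dt\longrightarrow\int_\ell G[a,a']\,dt .
\end{equation}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:1}

For $\pp\in\mP_N$ with $N\ge5$, consider the Born form
\[
\B_\pp[f,g]=\iint\big(-i\pp(Uf)\big)\cdot Ug\,dx\,dt,\qquad f,g\in X .
\]

\begin{lem}\label{lem:Born}
The form $\B_\pp$ vanishes identically if and only if
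\begin{equation}\label{kernel}
\pp(z)=\big(\psi(z_2)+i\chi'(z_1)[iz_2],\ \chi(z_1)+i\psi'(z_2)[iz_1]\big)
\end{equation}
for some homogeneous polynomials $\chi,\psi:\C\to\C$ of degree $N$ in $\zeta,\bar\zeta$. In particular, $\pp\mapsto\B_\pp$ is injective on $\mP_N^\sharp$.
\end{lem}

\begin{proof}
If $\pp$ has the form \eqref{kernel} and $\uu=Uf$, then $-i\pp(\uu)=(\D-J)(\chi(u),\psi(v))$. Integration by parts gives $\B_\pp=0$. From any $\pp$ we may subtract the polynomial \eqref{kernel} with $\chi=\pp_2(\cdot,0)$ and $\psi=\pp_1(0,\cdot)$, and the result is normalized. So it remains to show that a normalized $\pp$ with $\B_\pp=0$ is zero.

Put $q=-i\pp$ and $a=(a_1,0)$. Differentiate $\B_\pp[f,g]=0$ twice in $f$, and apply \eqref{conc} with $V=J$ and $\ell=\{x=t\}$. For free solutions $\uu$ and $y$ with data in $X$, we obtain
\[
\int_\R r(t)\cdot y(t,t)\,dt=0,\qquad r(t)=q''(\uu(t,t))[a,a].
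\]
We take both $\uu$ and $y$ of the form
\[
\int\sigma(\kappa)\,(1,\kappa)\exp\Big(\frac{i\kappa(t+x)}2+\frac{i(t-x)}{2\kappa}\Big)\,d\kappa,\qquad \sigma\in C_c^\infty(\R\setminus\{0\};\C).
\]
These are free solutions with Schwartz data, and they restrict to $\int\sigma(\kappa)(1,\kappa)e^{i\kappa t}d\kappa$ on $\ell$. Varying $y$ gives $\hat r_1(\kappa)+\kappa\hat r_2(\kappa)=0$, that is, $r_1=ir_2'$.

Write $\partial_j$ for the real derivative in $z_j$. At the origin, the identity $r_1=ir_2'$ reads
\[
\partial_1^2q_1(\uu)[a_1,a_1]=i\,\partial_1^3q_2(\uu)[a_1,a_1,iv]+i\,\partial_1^2\partial_2q_2(\uu)[a_1,a_1,\partial_+v].
\]
The values of $u,v,\partial_+v$ at the origin are $\int\sigma$, $\int\kappa\sigma$, $i\int\kappa^2\sigma$, and they can be prescribed independently. Hence $\partial_1^2\partial_2q_2=0$. Since $q_2(z_1,0)=0$, it follows that $\partial_1^2q_2=0$, and then $\partial_1^2q_1=0$. By reflection, $\partial_2^2q=0$. Thus $q$ has degree at most two, and so $q=0$.
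\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Proposition~\ref{prop:gauge} we may assume that $\n=\n^\sharp$. By Lemma~\ref{lem:Born} and density, the functionals $\pp\mapsto\B_\pp[f,g]$ with $f,g\in C_c^\infty$ span the dual of $\mP_n^\sharp$. Choose the pairs $(f_{n,l},g_{n,l})$ so that they give a basis, and let $\pp_{n,l}\in\mP_n^\sharp$ be the dual basis.

The map $\lambda\mapsto\uu_{\lambda f}\in Z$ is smooth. By \eqref{ieq}, its Taylor coefficients are $\uu_1=Uf$ and $\uu_n=\Gamma h_n$ for $n\ge2$, where $h_n$ is the coefficient of $\lambda^n$ in the formal series
\[
\sum_{k\ge5}\n_{[k]}\Big(\sum_{j\ge1}\lambda^j\uu_j\Big).
\]
By induction, $h_n-\n_{[n]}(Uf)$ is a polynomial in $\n_{[5]},\dots,\n_{[n-1]}$ whose coefficients lie in $L^1X$ and depend only on $f$ and $n$.

Let $c_{n,l}$ be the $n$th Taylor coefficient of $\lambda\mapsto\int S(\lambda f_{n,l})\cdot g_{n,l}\,dx$. By \eqref{Sop},
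\[
c_{n,l}=\B_{\n_{[n]}}[f_{n,l},g_{n,l}]+Q_{n,l}(\n_{[5]},\dots,\n_{[n-1]}),
\]
with polynomials $Q_{n,l}$ that do not depend on $\n$. Therefore
\[
\n_{[n]}=\sum_l\big(c_{n,l}-Q_{n,l}(\n_{[5]},\dots,\n_{[n-1]})\big)\pp_{n,l}.
\]
This recursion defines a polynomial map $\Pi_N$ with $\n_{[N]}=\Pi_N((c_{n,l})_{n\le N,l})$. Since $S$ is smooth, $c_{n,\lambda}[f_{n,l},g_{n,l}]=c_{n,l}+O(\lambda)$, and the theorem follows.
\end{proof}

\begin{rem}\label{rem:H}
Lemma~\ref{lem:Born} shows that the $2L_N\times2L_N$ matrix in \cite[Section~1.2]{S}, which represents $\B$ on all of $\mP_N$, is singular for every choice of input data.

It also explains (H3)--(H5). For a polynomial \eqref{kernel}, Hypotheses (H4) and (H5) allow only $\chi=c\,\zeta^{n+1}\bar\zeta^n$ with $N=2n+1$. The two Wirtinger derivatives of $\pp_1$ which (H3) requires to agree are then $\mp c\,(n+1)!\,n!$. Hence $\chi=0$, and likewise $\psi=0$. So $\B$ is injective on the subspace of $\mP_N$ defined by (H3)--(H5), and the proof above works with this subspace in place of $\mP_N^\sharp$.
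\end{rem}

\section{Comparison of the linearized equations}\label{sec:key}

In this section $S=\ti S$ on an open set $\mO\subset X$. Fix $f\in\mO$, and let $\uu=\uu_f$ and $\ti\uu=\ti\uu_f$ satisfy $\nr\uu_Z+\nr{\ti\uu}_Z\le K$. Constants depend only on $K$, $\n$ and $\ti\n$. Let $R,W$ and $\ti R,\ti W$ be the frames and reduced potentials of $V=\F'(\uu)$ and $\ti V=\ti\F'(\ti\uu)$. We put
\[
E=\ti W-W,\qquad \mu=\ti RR^{-1}=\diag(\mu_1,\mu_2).
\]
From the definitions,
\begin{equation}\label{mu}
\D\mu=\ti V^d\mu-\mu V^d,\qquad \ti V^o\mu-\mu V^o=\ti RER^{-1}.
\end{equation}
The map $f\mapsto V-J$ is smooth with values in $L^1L^\infty\cap C_b(\R^2)$. Hence $R$, $W$, $E$ and $\mu$ depend smoothly on $f$ in $C_b(\R^2)$.

A dot denotes the derivative at $f$ in a direction $h\in X$. The \emph{variations} $w=\dot\uu$ and $\ti w=\dot{\ti\uu}$ solve the two linearized equations with incoming data $h$. They have the same outgoing data $S'(f)h$. If $y\in Z$ solves $\D y=-V^Ty$, then $\int w\cdot y\,dx$ is constant in time. It follows that the solution $\ti y$ of $\D\ti y=-\ti V^T\ti y$ with $\ti y_-=y_-$ also satisfies $\ti y_+=y_+$.

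By Lemma~\ref{lem:conc}, the equality $S'(f)=\ti S'(f)$ gives $R_1(\ell)=\ti R_1(\ell)$ for every right line $\ell$. Thus $R_1^{-1}\ti R_1$ tends to $I$ at both ends of $\ell$, and its derivative along $\ell$ is $R_1^{-1}(\ti V_{11}-V_{11})\ti R_1$. Arguing in the same way on left lines, we obtain
\begin{equation}\label{RR}
\nr{\ti R(t)-R(t)}_\infty\lesssim\int_{|s|\ge|t|}\nr{\ti V(s)-V(s)}_\infty\,ds .
\end{equation}
In particular, $\mu\to I$ uniformly as $t\to\pm\infty$, and the reductions satisfy
\begin{equation}\label{ends}
\nr{\ti\omega(t)-\omega(t)}_2+\nr{\ti\theta(t)-\theta(t)}_2\to0\qquad(t\to\pm\infty).
\end{equation}

We call a field \emph{rapidly decreasing} if it is $O(\bra t^{-n})$ for every $n$, uniformly in $x$. We make the following qualitative assumption.
\begin{enumerate}
\item[(D)] The fields $\ti\F^{(j)}(\ti\uu)-\F^{(j)}(\uu)$, $j=1,2$, are rapidly decreasing.
\end{enumerate}
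By \eqref{RR}, $\ti R-R$ and $E$ are then rapidly decreasing, so that
\[
\E=\sup_{t,x}\bra t^{11}|E(t,x)|<\infty .
\]
The constants in the next proposition do not depend on those in (D).

\begin{prop}\label{prop:key}
Assume {\rm(D)}. For all $h\in X$ and $p=(t,x)$ the following hold.
\begin{enumerate}[\rm(1)]
\item $|\ti w(p)-\mu(p)w(p)|\lesssim\E\nr h_X$.
\item $|\dot E(p)|\lesssim\bra t^3\E\nr h_X$.
\item If $w_j(p)=0$ for some $j\in\{1,2\}$, then $|\dot\mu_j(p)|\lesssim\bra t^3\E\nr h_X$.
\end{enumerate}
\end{prop}

The proof rests on a bound for the second derivatives of the nonlinearities. Define fields of symmetric bilinear maps $\C^2\times\C^2\to\C^2$ by
\[
b=R^{-1}\F''(\uu)[R\,\cdot,R\,\cdot],\qquad d=\ti b-b .
\]
Then $|b(t,x)|\lesssim\nr{\uu(t)}_\infty^3$, and $d$ is rapidly decreasing. Let
\[
\gamma[\zeta,\zeta']=\big(\gamma_1[\zeta_1,\zeta_1'],\ \gamma_2[\zeta_2,\zeta_2']\big)
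\]
be the field that vanishes as $t\to-\infty$ and satisfies
\[
\partial_+\gamma_1[\zeta_1,\zeta_1']=d_1[(\zeta_1,0),(\zeta_1',0)],\qquad
\partial_-\gamma_2[\zeta_2,\zeta_2']=d_2[(0,\zeta_2),(0,\zeta_2')].
\]
It plays the role of the second derivative of the unknown gauge transformation. The part of $d$ that $\gamma$ does not account for is
\begin{equation}\label{rho}
\rho[\zeta,\zeta']=(d-\D\gamma)[\zeta,\zeta']-\gamma[W\zeta,\zeta']-\gamma[\zeta,W\zeta']+W\gamma[\zeta,\zeta'].
\end{equation}
The field $\rho$ is continuous and symmetric, and it is rapidly decreasing as $t\to-\infty$.

\begin{lem}\label{lem:rho}
Assume {\rm(D)}. Then $|\rho(t,x)|\lesssim\E\bra t^{-2}$ for $t\le0$, and $|\rho(t,x)|\lesssim\E\bra t^{2}$ for $t\ge0$.
\end{lem}

\begin{proof}
Below, $a,a',a''$ are unit vectors in $\C\times\{0\}$, and $c$ is a unit vector in $\{0\}\times\C$. Since $W$ is off-diagonal, the definition of $\gamma$ gives
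\begin{equation}\label{rho0}
\rho[a,a']\cdot a''=0 .
\end{equation}
It therefore suffices to bound $\rho[a,c]\cdot a'$ and $\rho[a,a']\cdot c$. The remaining components follow by reflection. Fix $p=(t_0,x_0)$, and let $\ell$ be the right line through $p$.

\smallskip
(Step 1) \emph{Identities on $\ell$.}
The second derivative of $\uu_f$ in directions $h,h'$ solves $\D w''=Vw''+\F''(\uu)[w,w']$ with zero incoming data. Pairing it with an adjoint solution $y\in Z$ gives
\[
\int S''(f)[h,h']\cdot y_+\,dx=\iint b[\omega,\omega']\cdot\theta\,dx\,dt .
\]
The left side is the same for both nonlinearities. Hence
\[
\iint b[\omega,\omega']\cdot\theta\,dx\,dt=\iint\ti b[\ti\omega,\ti\omega']\cdot\ti\theta\,dx\,dt .
\]
Keep one of the three solutions fixed, and concentrate the other two on $\ell$. Since $|\uu|^3|w|$ and $|\uu|^3|y|$ belong to $L^1L^\infty$, \eqref{conc} applies. For all solutions $w,y\in Z$ of \eqref{lin} we obtain
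\begin{align}
\int_\ell d[a,\omega]\cdot a'\,dt&=-\int_\ell\ti b[a,\ti\omega-\omega]\cdot a'\,dt,\label{line1}\\
\int_\ell d[a,a']\cdot\theta\,dt&=-\int_\ell\ti b[a,a']\cdot(\ti\theta-\theta)\,dt.\label{line2}
\end{align}
By \eqref{rho} and the equations for $\omega$ and $\theta$,
\[
(d-\rho)[a,\omega]\cdot a'=\partial_+\big(\gamma[a,\omega]\cdot a'\big),\qquad
(d-\rho)[a,a']\cdot\theta=\partial_+\big(\gamma[a,a']\cdot\theta\big).
\]
So we may replace $d$ by $\rho$ in \eqref{line1} and \eqref{line2}, provided that $\omega$ and $\theta$ vanish on $\ell\cap\{t\ge t_0\}$.

\smallskip
(Step 2) \emph{The test solution.}
For $0<\eps<1$, choose $\chi_\eps\in C_c^\infty((x_0-\eps,x_0))$ with $\chi_\eps\ge0$ and $\int\chi_\eps=1$. Let $w\in Z$ solve $\D w=Vw$ with $w(t_0,x)=\chi_\eps(x)R(p)c$. Its reduction $\omega$ is supported in
\begin{equation}\label{supp}
\{x_0-\eps-|t-t_0|<x<x_0+|t-t_0|\}.
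\end{equation}
In particular, $\omega$ vanishes on $H\cap\{t\ge t_0\}$, where $H=\{x-t\ge x_0-t_0\}$ is the half-plane bounded by $\ell$.

Put $\omega^0(t,x)=\omega(t_0,x+t-t_0)$. Then $\omega^0_1=0$, $\D\omega^0=0$ and $\nr{\omega^0(t)}_1\lesssim1$. Hence $[W\omega^0]_\R\lesssim1$, and Lemma~\ref{lem:sup}(1) gives
\begin{equation}\label{reg}
|\omega-\omega^0|\lesssim\bra{t-t_0}^2,
\end{equation}
uniformly in $\eps$.

Take a point of $\ell$ with $t<t_0$, and follow the left line through it forward in time. Within time $\eps/2$ we either leave the set \eqref{supp} or reach $t=t_0$. In both cases $\omega-\omega^0$ vanishes at the point reached. Since $\partial_-(\omega_2-\omega_2^0)=W_{21}\omega_1$, it follows from \eqref{reg} that
\[
|\omega_2-\omega_2^0|\lesssim\eps\bra{t-t_0}^2\qquad\text{on }\ell\cap\{t<t_0\}.
\]
By \eqref{rho0}, only $\omega_2$ enters $\rho[a,\omega]\cdot a'$. As $\rho$ is continuous and rapidly decreasing in the past, we conclude that
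\begin{equation}\label{limit}
\int_\ell\rho[a,\omega]\cdot a'\,dt\longrightarrow\tfrac12\,\rho(p)[a,c]\cdot a'\qquad(\eps\to0).
\end{equation}

\smallskip
(Step 3) \emph{The error.}
The function $k=\ti\omega-\omega$ solves $\D k=\ti Wk+E\omega$. Since $E$ is off-diagonal, $E\omega^0$ has only a first component. In $[\,\cdot\,]_I$ this component is integrated along right lines, which cross the thin support of $\omega^0$. Together with \eqref{reg}, this gives
\[
[E\omega]_{[n,n+1]}\lesssim\E\bra n^{-11}\bra{n-t_0}^2 ,
\]
uniformly in $\eps$. By \eqref{ends} and Lemma~\ref{lem:sup}(3),
\begin{equation}\label{k1}
|k|\lesssim\E\bra{t_0}^2\bra t^{-6}.
\end{equation}

Now suppose that $t_0\le0$. On $\ell$, the terms with $n\ge t_0$ may be omitted from Lemma~\ref{lem:sup}(2). Thus
\[
|k|\lesssim\E\sum_{n<t_0}\bra{t-n}^2\bra n^{-11}\bra{n-t_0}^2\lesssim\E\bra t^2\bra{t_0}^{-6}\qquad\text{on }\ell .
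\]
The geometric mean of this bound and \eqref{k1} is $|k|\lesssim\E\bra t^{-2}\bra{t_0}^{-2}$.

Since $\ti b$ is bounded, the right side of \eqref{line1} is $O(\E\bra{t_0}^2)$ for all $t_0$, and it is $O(\E\bra{t_0}^{-2})$ for $t_0\le0$. By \eqref{limit}, this proves the required bound for $\rho(p)[a,c]\cdot a'$. To bound $\rho(p)[a,a']\cdot c$, repeat Steps 2 and 3 with $-V^T$ and $-\ti V^T$ in place of $V$ and $\ti V$, and use \eqref{line2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\nr h_X=1$, so that $\omega$ is bounded. The function $k=\ti\omega-\omega$ solves $\D k=\ti Wk+E\omega$. By \eqref{ends} and Lemma~\ref{lem:sup}(3),
\begin{equation}\label{k2}
|k|\lesssim\E\bra t^{-8}.
\end{equation}
Since $\ti w-\mu w=\ti Rk$, this proves (1).

Put $\Xi=R^{-1}\dot R$, which is block diagonal and vanishes as $t\to-\infty$. Differentiating the definitions of $R$ and $W$, and using $\dot V=\F''(\uu)[w,\cdot]$, we find
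\begin{equation}\label{var}
\D\Xi+\dot W-[W,\Xi]=b[\omega,\cdot].
\end{equation}
Here $[\cdot,\cdot]$ on the left is the commutator. The diagonal part of the left side is $\D\Xi$, and $b[\omega,\cdot]\in L^1L^\infty$. Hence $|\Xi|\lesssim1$, and similarly $|\ti\Xi|\lesssim1$.

The matrix $\gamma[\omega,\cdot]$ is block diagonal. Since $\D\omega=W\omega$, \eqref{rho} can be written as
\[
\rho[\omega,\cdot]=d[\omega,\cdot]-\D\big(\gamma[\omega,\cdot]\big)+\big[W,\gamma[\omega,\cdot]\big].
\]
Set $\Lambda=\ti\Xi-\Xi-\gamma[\omega,\cdot]$. Subtracting \eqref{var} from the same identity for $\ti\n$ gives
\begin{equation}\label{main}
\D\Lambda+\dot E-[W,\Lambda]=\rho[\omega,\cdot]+\ti b[k,\cdot]+[E,\ti\Xi].
\end{equation}
By Lemma~\ref{lem:rho} and \eqref{k2}, the right side is $O(\E\bra t^{-2})$ for $t\le0$ and $O(\E\bra t^2)$ for $t\ge0$. The diagonal part of the left side is $\D\Lambda$, and $\Lambda\to0$ as $t\to-\infty$. Integration along right and left lines yields $|\Lambda|\lesssim\E\bra t^3$. The off-diagonal part of \eqref{main} now gives (2).

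Finally, $\dot\mu=\ti R(\Lambda+\gamma[\omega,\cdot])R^{-1}$, and the $j$th block of $\gamma[\omega,\cdot]$ vanishes wherever $w_j=0$. This proves (3).
\end{proof}

We shall also use translations as variations. If $f\in H^2$, then translating the solution in the direction $\partial_\pm$ produces a $C^1$ curve of incoming data in $X$. This curve is the same for both equations, and its tangent $h$ satisfies $\nr h_X\lesssim\nr f_{H^2}$. For this $h$,
\begin{equation}\label{trans}
w=\partial_\pm\uu,\qquad \ti w=\partial_\pm\ti\uu,\qquad \dot\mu=\partial_\pm\mu .
\end{equation}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

By Proposition~\ref{prop:gauge}, (2) and (3) are equivalent. They imply (1), because small data give solutions with small amplitude.

Assume (1). We replace both nonlinearities by their normal forms. By Theorem~\ref{thm:1}, $\ti\n-\n$ then vanishes to infinite order at $0$. Let $f(z)$ be as in Lemma~\ref{lem:decay} for $\n$, with $|z|\le\delta_0$ and $\delta_0$ small. We write $\uu^z$, $\ti\uu^z$, $E^z$, $\mu^z$ and $\E(z)$ for the objects of Section~\ref{sec:key} at $f=f(z)$. The implicit constants below are independent of $z$ and of the number $\delta\in(0,\delta_0]$.

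\smallskip
(Step 1) \emph{An a priori bound.}
The difference $\rr=\ti\uu^z-\uu^z$ solves
\[
\D\rr=\widehat V\rr+(\ti\F-\F)(\uu^z),\qquad \widehat V=\int_0^1\ti\F'(\uu^z+s\rr)\,ds .
\]
The field $\widehat V$ is admissible, and $\nr{\rr(t)}_2\to0$ as $t\to\pm\infty$. By Lemma~\ref{lem:decay}, the source is $O(|z|^n\bra t^{-n})$ for every $n$. Lemma~\ref{lem:sup}(3) gives the same bounds for $\rr$. They follow in turn for the differences in (D) and, by \eqref{RR}, for $E^z$. Therefore (D) holds, and
\[
M=\sup_{0<|z|\le\delta}|z|^{-58}\E(z)<\infty .
\]
We shall show that $M=0$ if $\delta$ is small.

\smallskip
(Step 2) \emph{A bound that gains a power of $|z|$.}
We have $E^0=0$. Integrating Proposition~\ref{prop:key}(2) along the path $s\mapsto f(sz)$, $0\le s\le1$, we obtain
\begin{equation}\label{bulk}
|E^z(t,x)|\lesssim M|z|^{59}\bra t^3,\qquad |z|\le\delta .
\end{equation}

\smallskip
(Step 3) \emph{An approximate gauge transformation.}
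Define smooth maps on the ball $|z|\le\delta_0$ by
\[
\Theta(z)=\ti\uu^z(0,0),\qquad m(z)=\mu^z(0,0)=\diag(m_1(z),m_2(z)).
\]
Recall that $\uu^z(0,0)=z$. We have $m(0)=I$, and Proposition~\ref{prop:S} gives $\Theta(z)=z+O(|z|^5)$. We claim that, at each point $z$,
\begin{align}
\Theta'&=m+O(\E),\label{A1}\\
\ti\F(\Theta)&=m\F+O(\E),\label{A2}\\
\ti\F'(\Theta)^o\,m-m\,(\F')^o&=O(\E),\label{A3}\\
m_j'\zeta&=\ti\F'(\Theta)_{jj}\,m_j-m_j\,(\F')_{jj}+O(\E).\label{A4}
\end{align}
In \eqref{A4}, $m_j'\zeta$ is the derivative of $m_j$ in any direction $\zeta$ with $|\zeta|\lesssim1$ and $\zeta_j=\F_j(z)$.

To prove these, we work at $p=(0,0)$. The variation $w=(\partial_z\uu^z)\zeta$ satisfies $w(p)=\zeta$ and $\ti w(p)=\Theta'(z)\zeta$. So Proposition~\ref{prop:key}(1) gives \eqref{A1}. Applying the same estimate to \eqref{trans}, and taking the first component for $\partial_+$ and the second for $\partial_-$, gives \eqref{A2}. The relation \eqref{A3} follows from \eqref{mu}.

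For \eqref{A4} with $j=1$, use the variation $w=(\partial_z\uu^z)\zeta-\partial_+\uu^z$. It satisfies $w_1(p)=\zeta_1-\F_1(z)=0$. By Proposition~\ref{prop:key}(3), $m_1'(z)\zeta=\partial_+\mu_1^z(p)+O(\E)$, and \eqref{mu} gives the claim. The case $j=2$ is symmetric.

\smallskip
(Step 4) \emph{A bound that gains decay.}
Fix $z$ with $0<|z|\le\delta$, and drop the superscript $z$. By Lemma~\ref{lem:decay} there is $T_0$, independent of $z$ and $\delta$, such that $|\uu|<|z|$ for $|t|\ge T_0$. In this region $\Theta(\uu)$ and $m(\uu)$ are defined, and
\begin{equation}\label{small}
\E(\uu(t,x))\le M|\uu(t,x)|^{58}\lesssim M|z|^{58}\bra t^{-29}.
\end{equation}
We apply \eqref{A1}--\eqref{A4} at the points $\uu(t,x)$, for $|t|\ge T_0$.

Put $\vv=\Theta(\uu)$. Since $\nabla_{t,x}\uu$ is bounded and $m$ is block diagonal, \eqref{A1} and \eqref{A2} give
\[
\D\vv=m(\uu)\F(\uu)+O(\E(\uu))=\ti\F(\vv)+O(\E(\uu)).
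\]
Thus $\ti\uu-\vv$ solves a linear equation with the admissible potential $\int_0^1\ti\F'(s\ti\uu+(1-s)\vv)\,ds$ and with a source bounded by \eqref{small}. Also $\nr{\ti\uu(t)-\vv(t)}_2\to0$ as $t\to\pm\infty$, because $\Theta(\uu)-\uu=O(|\uu|^5)$. By Lemma~\ref{lem:sup}(3),
\begin{equation}\label{tail1}
|\ti\uu-\Theta(\uu)|\lesssim M|z|^{58}\bra t^{-26}.
\end{equation}

Next put $\nu=\mu-m(\uu)$. Use \eqref{A4} with $\zeta=\partial_+\uu$ for $j=1$ and $\zeta=\partial_-\uu$ for $j=2$. Together with \eqref{mu}, \eqref{small} and \eqref{tail1}, it yields
\[
\D\nu=\ti V^d\nu-\nu V^d+O(M|z|^{58}\bra t^{-26}).
\]
Here $V^d,\ti V^d\in L^1L^\infty$, and $\nu\to0$ as $t\to\pm\infty$. Integrating along right and left lines from infinity, we find
\begin{equation}\label{tail2}
|\mu-m(\uu)|\lesssim M|z|^{58}\bra t^{-25}.
\end{equation}
We insert \eqref{tail1} and \eqref{tail2} into the second identity in \eqref{mu}, and use \eqref{A3} and \eqref{small}. The result is
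\begin{equation}\label{tail}
|E^z(t,x)|\lesssim M|z|^{58}\bra t^{-25}.
\end{equation}
For $|t|\le T_0$, this bound holds by the definition of $M$.

\smallskip
(Step 5) \emph{Conclusion.}
The geometric mean of \eqref{bulk} and \eqref{tail} is
\[
|E^z(t,x)|\lesssim M|z|^{58+1/2}\bra t^{-11}.
\]
Hence $M\le C\delta^{1/2}M$, with $C$ independent of $\delta$. Since $M$ is finite, $M=0$ for small $\delta$.

So $\E(z)=0$ for $|z|\le\delta$. By \eqref{A1}, $\Theta'=m$ is block diagonal on this ball, and therefore $\Theta(z)=(\Phi(z_1),\Psi(z_2))$ there. Now \eqref{A2} is exactly \eqref{gauge}. Extending the germs of $\Phi$ and $\Psi$ to diffeomorphisms of $\C$, we conclude that $\n$ and $\ti\n$ are gauge equivalent near $0$. \qed

\section{Proof of Theorem~\ref{thm:3}}\label{sec:3}

Suppose first that $S=\ti S$ on $\mO$. The conclusions are unaffected if we apply a gauge transformation to $\n$. By Theorem~\ref{thm:2}, we may therefore assume that $\n=\ti\n$ near $0$.

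Let $f_s$, $0\le s\le1$, be a $C^1$ path in $\mO$ with $f_0=0$. The corresponding solutions form compact subsets of $Z$, and each tends to zero in $L^\infty$ as $t\to\pm\infty$. So there is $T$ such that, for all $s$ and all $|t|\ge T$, both $\uu_{f_s}$ and $\ti\uu_{f_s}$ take values in a ball on which $\n=\ti\n$. They have the same incoming and outgoing data, so they coincide for $|t|\ge T$ by Gronwall's inequality in $L^2$.

Thus (D) holds along the path, and \eqref{RR} shows that $E=0$ for $|t|\ge T$. By Proposition~\ref{prop:key}(2), the continuous function $s\mapsto\E(f_s)$ satisfies
\[
\E(f_s)\le C\bra T^{14}\int_0^s\E(f_{s'})\,ds' .
\]
Hence it vanishes. Since $\mO$ is connected and open, $\E=0$ throughout $\mO$. Proposition~\ref{prop:key}(1) now gives
\begin{equation}\label{local}
\ti w=\mu w\qquad\text{for all }f\in\mO\text{ and all variations.}
\end{equation}

Fix $f\in\mO$ and $p\in\R^2$. The map $g\mapsto\uu_g(p)$ is a submersion, because the Cauchy data of a variation at the time of $p$ are arbitrary. Choose coordinates $(z_1,z_2,g')$ near $f$, ranging over a product of balls, such that $\uu_g(p)=(z_1,z_2)$. By \eqref{local}, the first component of $\ti\uu_g(p)$ depends only on $z_1$, and its derivative $\mu_1(p)$ is invertible. Likewise, the second component depends only on $z_2$. This proves (L), with $\Theta'(\uu_g(p))=\mu(p)$.

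For $g\in H^2$ near $f$, apply \eqref{local} to the variations \eqref{trans}. We obtain $\D\ti\uu_g=\mu\D\uu_g$ at $p$, which is \eqref{gauge} at $z=\uu_g(p)$. Such points are dense near $\uu_f(p)$, so \eqref{gauge} holds in a neighborhood.

Conversely, assume (L), and fix $f\in\mO$. Differentiating (L) gives $\ti w(p)=\nu(p)w(p)$ for all variations, with a block diagonal matrix $\nu(p)$. The field $\nu$ is continuous, since near any point the values of four suitable variations form a basis. Applying Lemma~\ref{lem:conc} to both equations shows that $\nu=\ti RR^{-1}=\mu$. Hence $\ti\omega=\omega$ for all variations, and so $E=0$. The algebraic identity in \eqref{mu} then gives
\[
\ti V_{12}\,\mu_2=\mu_1V_{12}.
\]
Let $t\to+\infty$ along a right line $\ell=\{x=t+\xi\}$. Then $V_{12}$ and $\ti V_{12}$ tend to multiplication by $i$. By dominated convergence,
\[
\int_{-\infty}^t|\uu(s,\xi+2t-s)|^4\,ds\to0 ,
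\]
so $R_2\to I$, and likewise $\ti R_2\to I$. It follows that $\mu_1\to I$, that is, $R_1(\ell)=\ti R_1(\ell)$. The same holds on left lines.

These equalities are all that was used to derive \eqref{RR}. Therefore $\mu\to I$ uniformly as $t\to+\infty$, and $\ti w=\mu w$ gives $\ti w_+=w_+$. Thus $S'=\ti S'$ on $\mO$. Since $S(0)=\ti S(0)=0$ and $\mO$ is connected, $S=\ti S$ on $\mO$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:3}]
Let $\mathcal U$ be the convex set of Cauchy data in the statement. We use $g=\uu_f(0)\in\mathcal U$ as a coordinate in place of $f$. The sharp inequality $2|g_j(0)|^2\le\int(|g_j|^2+|g_j'|^2)\,dx$ shows that the values $g(0)$ fill the stated polydisc.

By (L), the $j$th component of $\ti\uu_f(0,0)$ is locally constant on each convex set $\{g\in\mathcal U:g_j(0)=\zeta\}$, and hence constant there. So the local maps in (L) combine to a single map $\Theta=(\Phi,\Psi)$ on the polydisc. It satisfies \eqref{gauge}, $\Theta(0)=0$ and $\Theta'(0)=I$. By \eqref{axis}, its counterpart for $\Psi$, and \eqref{normal}, we have $\Theta=\mathrm{id}$. Hence $\n=\ti\n$ on the polydisc.
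\end{proof}

\end{document}
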